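# Instability threshold and rare-site statistics of a disordered array of lossy cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the mean-field decay of a Fock state in a disordered array of lossy nonlinear cavities. We determine the dynamical transition exactly at weak loss and find that disorder lowers it, down to zero hopping in a large array with Gaussian disorder. For finite arrays at any loss rate, we prove that the late-time distribution of $g_2$ has a tail with exponent $1/2$ and that its disorder average grows linearly in time.

## 1. Introduction

Arrays of nonlinear cavities offer a photonic realisation of the Bose-Hubbard model [1,2]. Since photons escape, a natural experiment is to prepare a Fock state and watch it decay. In the closed system this state becomes unstable at the tip of the Mott lobe [3]. Tomadin *et al.* [4] showed that the instability survives weak loss and can be read from the emitted light.

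Creatore, Fazio, Keeling and Türeci [5] added Gaussian disorder to the cavity energies and integrated the mean-field equations numerically. They reached two conclusions. Disorder appeared to raise the critical hopping, as it does for the equilibrium transition from Bose glass to superfluid. In addition, the average of $g_2$ rose at late times because of a few sites with very large values. They gave no formula for the threshold and no law for this rise. Related studies concern steady states of driven arrays, with disorder [6] or without [7], and we know of no analytic treatment of either question.

Here we answer both within the same mean-field model. For $n$ photons per site and energies spread over an interval of width $W$, the transition of a large array at weak loss occurs at

$$
zJ_c(W)=\begin{cases}(2n+1)U-\sqrt{4n(n+1)U^2+W^2}, & W<U,\\ 0, & W\ge U.\end{cases}\tag{1}
$$

This decreases with disorder, reversing the trend inferred in Ref. [5]. The late-time rise comes from resonances between a cavity and the normal modes of the array, and it obeys $\langle g_2\rangle_{\rm dis}\asymp t$.

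The expression (1) has a static ancestor. It is the tip of the equilibrium Mott lobe given by the rare-region argument [2,8]. Buonsante *et al.* [9,10] obtained that lobe in site-dependent mean-field theory, along with an eigenvalue criterion for a single sample. Our contribution is to prove that these boundaries govern the nonlinear, dissipative dynamics.

Section 2 defines the model. Section 3 treats the instability, first for a clean array and then with disorder. Section 4 derives the statistics of rare sites, and Section 5 concludes.

## 2. Model and initial state

We take $N$ cavities on a connected graph with coordination number $z$ and adjacency matrix $A$. With $U,J,\kappa>0$, the mean-field equations are

$$
\dot\rho_i=-i[h_i^0-J(\phi_ib^\dagger+\phi_i^*b),\rho_i]+\kappa(2b\rho_ib^\dagger-\{\hat n,\rho_i\}),\tag{2}
$$

where $h_i^0=\varepsilon_i\hat n+U\hat n(\hat n-1)/2$, $\psi_i={\rm Tr}\,b\rho_i$ and $\phi=A\psi$. Each cavity starts in the state

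$$
\sqrt{1-\eta^2}\,|n\rangle+\eta|n-1\rangle,\qquad n\ge1,\quad 0<\eta<1 .
$$

As in Refs. [4,5], the Fock space is truncated. Any cutoff $n_{\max}\ge n+1$ is allowed.

Loss leaves a time of order $1/\kappa$ for amplification, so a sharp transition requires a limit. We fix $T>0$ (the averaging window of Ref. [5] ends at $T=2$) and set

$$
\Psi=\max_i\ \max_{0\le t\le T/\kappa}|\psi_i(t)|,\qquad \eta=e^{-a/\kappa}.
$$

An array is *stable* if $\Psi\to0$ as $\kappa\to0$ for every $a>0$. It is *unstable* if there are $a_0,\delta>0$ such that, for each $a<a_0$, $\Psi\ge\delta$ for all sufficiently small $\kappa$. Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Dynamics of the coherence

### 3.1 Clean case

We set up the linear problem for arbitrary energies, since it will be needed throughout. For $\eta=0$ every cavity is in the same diagonal state $\rho^0(t)$, whose entries $P_m$ are binomial with parameters $n$ and $e^{-2\kappa t}$. Put $X_i=\rho_i-\rho^0$ and $|X|=\max_i\|X_i\|_1$. Then

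$$
\dot X=\mathcal L_PX+O(\kappa|X|+|X|^2),\qquad
(\mathcal L_PX)_i=-i[h_i^0,X_i]+iJ[\phi_ib^\dagger+\phi_i^*b,\rho^0].\tag{3}
$$

Under $\mathcal L_P$ all matrix elements merely rotate in phase, except for $x_{m,i}=\sqrt{m+1}\langle m+1|X_i|m\rangle$ and their conjugates. These obey $i\dot x=M_Px$, that is,

$$
i\dot x_m=(\varepsilon+Um)x_m-w_mJA\psi,\qquad \psi=\sum_mx_m,\qquad w_m=(m+1)(P_m-P_{m+1}).
$$

Introduce the diagonal matrix $\chi(\omega)=\sum_mw_m/(\varepsilon+Um-\omega)$. The equation $(M_P-\omega)x=s$ is solved by

$$
x_m=\frac{s_m+w_mJA\psi}{\varepsilon+Um-\omega},\qquad
\psi=\sigma+(\chi^{-1}-JA)^{-1}JA\sigma,\qquad
\sigma=\sum_m\frac{s_m}{\varepsilon+Um-\omega}.\tag{4}
$$

For the initial Fock state, $w_{n-1}=-n$ and $w_n=n+1$. Writing $\omega=\mu+U(n-1)$, the matrix $\chi^{-1}-JA$ becomes

$$
K(\mu)={\rm diag}\,B(\mu-\varepsilon_i)-JA,\qquad B(x)=\frac{x(U-x)}{nU+x}.
$$

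With the background frozen at this state, Eq. (4) gives the Laplace transform of the linear response to the seed:

$$
\hat\psi\propto K(\mu)^{-1}r(\mu),\qquad r_i(\mu)=\frac{U-\mu+\varepsilon_i}{nU+\mu-\varepsilon_i}.\tag{5}
$$

Let $zJ_\pm=U(\sqrt{n+1}\pm\sqrt n)^2$. On $[0,U]$ the function $B$ has maximum $zJ_-$ and satisfies

$$
B''(x)=-\frac{2n(n+1)U^2}{(nU+x)^3}\le-\frac{2n}{(n+1)^2U}.\tag{6}
$$

For $0\le\lambda\le zJ_-$, the set on which $B\ge\lambda$ is an interval of length $[U^2-2(2n+1)U\lambda+\lambda^2]^{1/2}$. This length equals $W<U$ precisely at $\lambda=zJ_c(W)$.

For a clean array, Eq. (5) reduces to $r/(B-zJ)$. It has a pole in the upper half-plane when $J_-<J<J_+$, which reproduces the known threshold $J_-=J_c(0)$ [3,4]. The following lemma carries such a pole over to the full dynamics, with or without disorder.

**Lemma 1.** *A finite array is unstable if (5) has a pole with ${\rm Im}\,\mu>0$.*

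*Proof.* Split $X=X_u+X_c$ along the spectral subspaces of the initial $\mathcal L_P$ with positive and non-positive growth rates. Let $\gamma$ be the smallest positive rate. Choose norms in which the linear flow expands $X_u$ at rate at least $3\gamma/4$, and $X_c$ at rate at most $\gamma/4$. The pole implies that $|X_u(0)|\ge c\eta$ and $|X_c(0)|<R|X_u(0)|$ for a fixed $R$ and all small $\eta$.

The remaining terms of (3) are at most $\beta(|X_u|+|X_c|)$, where $\beta=C(\kappa+\kappa t+|X|)$. On the boundary of the cone $|X_c|\le R|X_u|$,

$$
\frac{d}{dt}(|X_c|-R|X_u|)\le\left[-\frac{\gamma R}{2}+\beta(1+R)^2\right]|X_u|.
$$

There are therefore small constants $s\le T$ and $\delta_1$ with the following property for small $\kappa$. While $\kappa t\le s$ and $|X_u|\le\delta_1$, the solution stays in the cone and $|X_u|$ grows at rate at least $\gamma/2$. If $a<\gamma s/4$, it reaches $\delta_1$ at a time $t_1\le s/\kappa$, and $t_1\to\infty$ as $\kappa\to0$.

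The undriven evolution contracts the trace norm. Hence $|X(t_1)|\le|X(t_1-\tau)|+C\tau\Psi$, which gives $c\delta_1\le C\delta_1e^{-\gamma\tau/2}+C\tau\Psi$. A large fixed $\tau$ yields $\Psi\ge\delta$. ∎

### 3.2 Disordered case: a single sample

Suppose that the energies have spread $\Delta=\max\varepsilon_i-\min\varepsilon_i<U$ and sample variance ${\rm Var}\,\varepsilon$. Let $F(\mu)$ be the lowest eigenvalue of $K(\mu)$, and let $F_{\max}$ be its maximum over $\max\varepsilon_i\le\mu\le\min\varepsilon_i+U$.

By the Perron-Frobenius theorem, $F$ is simple and has a positive eigenvector. Thus $F_{\max}$ decreases strictly with $J$. It is positive for small $J$ and negative for large $J$, and we call its zero $J_*$. This is the tip of the sample's static Mott lobe [9,10]. At either end of the interval, $K$ has a zero diagonal entry in a nonzero row, so $F<0$ there.

**Result 1.** *The array is stable for $J<J_*$ and unstable throughout an interval just above $J_*$. Moreover,*

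$$
zJ_c(\Delta)\le zJ_*\le zJ_--\frac{n\,{\rm Var}\,\varepsilon}{(n+1)^2U}.\tag{7}
$$

Every non-constant realisation with $\Delta<U$ therefore has a lower threshold than the clean array.

*The bounds.* Choose $\mu$ so that $B(\mu-\varepsilon_i)\ge zJ_c(\Delta)$ on every site. Then $K\ge zJ_c(\Delta)-zJ$, which is the lower bound. A constant trial vector gives $F\le N^{-1}\sum_iB(\mu-\varepsilon_i)-zJ$. Expanding $B$ about its maximum and using (6) gives the upper bound.

*Instability.* The mechanism is a collision of particle and hole modes, of the type familiar from Hamiltonian stability theory [11]. We must show that the collision produces growth and that the uniform seed excites it.

**Lemma 2.** *Suppose that $F_{\max}=0$ at some $(J,\varepsilon)$. Then (5) has a pole in the upper half-plane for all nearby parameters at which $F_{\max}<0$.*

*Proof.* At the maximum $\mu_0$ we have $F=F'=0$. For the normalised eigenvector $u>0$, second-order perturbation theory gives $F''\le\langle u,K''u\rangle<0$. The eigenvalue and its projector $\Pi$ continue analytically to a small complex disc around $\mu_0$. For nearby parameters, Rouché's theorem gives exactly two zeros of $F$ in this disc.

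If $F_{\max}<0$, neither zero is real, so they form a conjugate pair of simple zeros. The residue of (5) is $\Pi r/F'$. It is nonzero by continuity, because $u$ and $r(\mu_0)$ both have positive entries. ∎

Lemmas 1 and 2 prove the instability in Result 1.

*Stability.* The difficulty here is that loss changes the background, so all the matrices $M_P$ must be controlled.

**Lemma 3.** *Suppose that $0<\mu-\varepsilon_i<U$ for all $i$ and that $K(\mu)\ge m_0>0$. For every $\gamma>0$,*

$$
\Psi\le C\eta\,e^{\gamma T/\kappa}
$$

*whenever $\kappa$ and $\eta e^{\gamma T/\kappa}$ are small enough. On $d$-dimensional periodic lattices, the constants depend on the size and the energies only through $m_0$.*

*Proof.* Let $k\le n$ be a mode of the binomial distribution $P$, and put $\nu=\mu+U(k-1)$. Unimodality gives $w_m(\varepsilon_i+Um-\nu)\ge0$ for every $m$. Since $\sum_mw_m=1$, it follows that $\chi_i(\nu)>0$. With $x=\mu-\varepsilon_i$, summation by parts gives

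$$
\chi_i(\nu)=\sum_mP_m\frac{x+Uk}{[U(m-k+1)-x]\,[x-U(m-k)]}.
$$

Only the term $m=k$ is positive, and it is at most $1/B(x)$. Therefore

$$
\chi(\nu)^{-1}-JA\ge K(\mu)\ge m_0 .
$$

Next, the rational function

$$
(\omega-\nu)\chi_i(\omega)=-1+\sum_m\frac{w_m(\varepsilon_i+Um-\nu)}{\varepsilon_i+Um-\omega}
$$

maps the upper half-plane into itself. So does its negative reciprocal, whose partial fraction expansion contains the term $\chi_i(\nu)^{-1}/(\nu-\omega)$. Every other term of that expansion has non-negative imaginary part. For ${\rm Im}\,\omega>0$ we obtain

$$
{\rm Im}\,\frac{\chi(\omega)^{-1}-JA}{\nu-\omega}\ge\frac{m_0\,{\rm Im}\,\omega}{|\nu-\omega|^2},
\qquad\text{hence}\qquad
\|(\chi^{-1}-JA)^{-1}\|_2\le\frac{|\nu-\omega|}{m_0\,{\rm Im}\,\omega}.
$$

The lower half-plane follows by conjugation. By (4), $M_P$ has real spectrum, and its resolvent is bounded uniformly in $P$ on a rectangle enclosing the spectrum with sides at ${\rm Im}\,\omega=\pm\gamma/4$. Contour integration gives $\|e^{-iM_P\tau}\|_2\le Ce^{\gamma\tau/4}$.

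On a lattice, $M_P$ couples only neighbours. Its exponential series shows that sites beyond a distance $C(1+\tau)$ contribute a bounded amount to each absolute row sum of the propagator. Applying the Cauchy-Schwarz inequality to the other sites gives

$$
\|e^{-iM_P\tau}\|_\infty\le C(1+\tau)^{d/2}e^{\gamma\tau/4}.
$$

On a fixed graph the two norms are simply equivalent.

We may now fix $\tau$ so large that $\|e^{\mathcal L_P\tau}\|\le e^{\gamma\tau/2}$ for all binomial $P$. During an interval of length $\tau$, $P$ changes by $O(\kappa\tau)$. For small $\kappa$ and $|X(t)|$, Eq. (3) and Gronwall's inequality then give $|X(t+\tau)|\le e^{\gamma\tau}|X(t)|$, with the bound $C|X(t)|$ at intermediate times. Iteration proves the lemma. ∎

For $J<J_*$ the hypothesis holds, and taking $\gamma<a/T$ completes the proof of Result 1.

### 3.3 Disordered case: large arrays

Consider a periodic hypercubic lattice of side $L$ in any dimension. The energies are independent and identically distributed, with support an interval of length $0<W\le\infty$.

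**Result 2.** *For $J<J_c(W)$ the array is stable, uniformly in $L$ and in the realisation. For $J_c(W)<J<J_+$ there are $a_0,\delta>0$ with the following property. For each $a<a_0$ and all sufficiently small $\kappa$, with probability tending to one as $L\to\infty$, a positive fraction of the sites reach $|\psi_i|\ge\delta$ by time $T/\kappa$.*

In particular, Gaussian disorder of any nonzero variance has threshold zero.

*Proof.* The first statement is Lemma 3 with $m_0=z(J_c(W)-J)$.

For the second, we first construct an unstable periodic pattern with energies in the support. If $J>J_-$, a constant pattern works. Otherwise choose $W'<\min(W,U)$ with $J_c(W')<J$. On a torus of side $2\ell$, assign energy $e$ to one half and $e+W'$ to the other. The indicator vectors of the two halves give

$$
F(\mu)\le\min\{B(\mu-e),B(\mu-e-W')\}-zJ+\frac{2J}{\ell}\le zJ_c(W')-zJ+\frac{2J}{\ell}.
$$

Thus $F_{\max}<0$ for large $\ell$. At zero step height, $F_{\max}=z(J_--J)\ge0$. Take a height slightly above the largest one in $[0,W']$ at which $F_{\max}$ vanishes. Lemmas 1 and 2 show that this pattern is unstable.

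Now fix $a$ and $\kappa$. Suppose that the random energies agree with the periodically extended pattern to within $\beta$ on a ball of radius $R$. Centre the ball on a site where the pattern attains its peak coherence. Let $e_i(t)\le2$ be the trace-norm difference between the two solutions. Contractivity gives, inside the ball,

$$
e_i(t)\le C\beta t+C\int_0^t\sum_{j\sim i}e_j(t')\,dt'.
$$

Iterating, the difference at the centre is at most $C\beta te^{Ct}+2(Ct)^R/R!$. For large $R$ and small $\beta$, the centre therefore reaches at least half the peak coherence of the pattern. Such a match has a positive probability that does not depend on $L$. The law of large numbers for disjoint balls completes the proof. ∎

The fraction in Result 2 depends on $a$ and $\kappa$ and can be very small. Our results therefore do not conflict with the numerical curves of Ref. [5], which are site averages at fixed $\kappa\ln(1/\eta)\simeq0.1U$. Such averages are insensitive to slow or spatially rare growth. The onset visible in them is a different quantity from the instability threshold.

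## 4. Statistics of rare sites at late times

We now fix a finite array and arbitrary $J,U,\kappa>0$ and $0<\eta<1$. The early evolution may be fully nonlinear. The energies are independent, with a bounded, continuous and everywhere positive density $p$, for example a Gaussian. We study a site $i$ that is not adjacent to every other site, and write

$$
g_2=\frac{\langle\hat n(\hat n-1)\rangle_i}{\langle\hat n\rangle_i^2},\qquad G=e^{4\kappa t}\langle\hat n(\hat n-1)\rangle_i .
$$

Constants in this section may depend on the graph and the parameters, but not on time or on the realisation.

**Result 3.** *For all sufficiently large $t$, we have $g_2\le Ct^2$ and*

$$
c\lambda^{-1/2}\le{\rm Prob}(g_2>\lambda)\le C\lambda^{-1/2}\qquad(\lambda_0\le\lambda\le ct^2),\tag{8}
$$

*where $\lambda_0$ is a constant. Consequently $ct\le\langle g_2\rangle_{\rm dis}\le Ct$. Furthermore, $\langle G\rangle_{\rm dis}/t$ converges to the constant $\Gamma>0$ given in Eq. (13).*

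### 4.1 Asymptotic form of the solution

Put $\xi=e^{\kappa t}\psi$, $\Phi=A\xi$ and $\theta=e^{-2\kappa t}$. Hopping conserves the total population, so $\sum_je^{2\kappa t}\langle\hat n\rangle_j\le Nn$. Hence $\xi$ and $\Phi$ are uniformly bounded. Dropping the site index, the rescaled matrix $R=e^{\kappa t\hat n}\rho\,e^{\kappa t\hat n}$ obeys

$$
\dot R=-i(\tilde hR-R\tilde h^\dagger)+2\kappa\theta\,bRb^\dagger,\qquad
\tilde h=h^0-J\Phi b^\dagger-J\theta\Phi^*b .\tag{9}
$$

Let $V(t)$ be the propagator of $h^0-J\Phi b^\dagger$. It is lower triangular with unimodular diagonal. Its Dyson series in $\Phi$ terminates, so $V$ and $V^{-1}$ grow at most polynomially, uniformly in the energy.

The matrix $S=V^{-1}RV^{-\dagger}$ then satisfies a linear equation whose coefficients are bounded by $\theta$ times a polynomial. It converges to some $S_\infty\ge0$, and

$$
R=VS_\infty V^\dagger+O(e^{-\kappa t}).\tag{10}
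$$

Normalisation gives $(S_\infty)_{00}=1$. Up to errors $O(e^{-\kappa t})$, we have $\xi=R_{10}$, $e^{2\kappa t}\langle\hat n\rangle=R_{11}$ and $G=2R_{22}$.

To control the denominator of $g_2$, we need the asymptotic incoherent population

$$
q=\lim_{t\to\infty}(R_{00}R_{11}-|R_{10}|^2).
$$

**Lemma 4.** *There is a constant $q_0>0$ such that $q\ge q_0$ for all realisations.*

*Proof.* In a rotating frame $\varepsilon=0$, and $q$ depends only on the drive $\Phi(t)$. The drive lies in a fixed ball of $L^\infty(0,\infty)$, which is weak-* compact. Each term in the Dyson series of (9) is weak-* continuous in $\Phi$, and the series converges uniformly on bounded time intervals. The limit defining $q$ is also uniform in $\Phi$. So $q$ is continuous, and it suffices to prove $q>0$ for each drive.

With $\tilde V$ the propagator of $\tilde h$,

$$
R(t)=\tilde V(t,s)R(s)\tilde V(t,s)^\dagger+2\kappa\int_s^t\theta(u)\,\tilde V(t,u)\,bR(u)b^\dagger\,\tilde V(t,u)^\dagger du .
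$$

Both terms are non-negative, so the rank of $R$ never decreases. If $R(t)v=0$ with $t>0$, the integrand has zero expectation in $v$ for every $u$. Setting $u=t$ gives $R(t)b^\dagger v=0$.

Thus the kernel is invariant under $b^\dagger$, which is a single Jordan block. The range of $R(t)$ is therefore spanned by $|0\rangle,\dots,|m\rangle$ for some $m$. We have $m\ge1$, since otherwise the state would have been the vacuum at all earlier times. Beyond some time $t_0$, $m$ is constant.

If $m=n_{\max}$, then $S(t)\ge YR(t_0)Y^\dagger$ with $Y=V(t)^{-1}\tilde V(t,t_0)$. The matrix $Y$ solves a linear equation with integrable coefficients, so its limit is invertible. Hence $S_\infty>0$ and $q>0$.

If $m<n_{\max}$, the $(m+1,m)$ element of (9) forces $\Phi=0$ almost everywhere after $t_0$. Then $\tilde V(t,t_0)$ is diagonal and unitary. The leading $2\times2$ block of $R$ stays bounded below by a positive constant, and again $q>0$. ∎

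It follows that $cG\le g_2\le CG$ at late times.

Now take the Cholesky decomposition of $S_\infty$ and apply $V$ to its columns. The first two columns take the forms

$$
(1,\alpha,\beta/\sqrt2,\dots),\qquad \sqrt q\,e^{-i\varepsilon t}(0,1,y/\sqrt2,\dots).
$$

The third contributes a constant to $R_{22}$. Their components obey

$$
i\dot\alpha=\varepsilon\alpha-J\Phi,\qquad
i\dot\beta=(2\varepsilon+U)\beta-2J\Phi\alpha,\qquad
i\dot y=(\varepsilon+U)y-2J\Phi ,
$$

with uniformly bounded initial values, and Eq. (10) gives

$$
G=|\beta|^2+q|y|^2+O(1).\tag{11}
$$

Since $\Phi=A\alpha+O(e^{-\kappa t})$, the field evolves asymptotically under the Anderson Hamiltonian $H={\rm diag}\,\varepsilon-JA$:

$$
\alpha(t)=e^{-iHt}\alpha^\infty+O(e^{-\kappa t}),\qquad \alpha^\infty=\lim_{t\to\infty}e^{iHt}\xi(t).
$$

Both $\alpha^\infty$ and $q$ are bounded and continuous in the energies, being uniform limits of continuous functions.

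At site $i$ we therefore have $\alpha=\sum_kZ_ke^{-iE_kt}+O(e^{-\kappa t})$. Here $E_k$ and $u_k$ are the eigenvalues and eigenvectors of $H$, and $Z_k=u_k(i)\langle u_k,\alpha^\infty\rangle$. The remaining equations can be rewritten as

$$
(i\partial_t-\varepsilon_i-U)(y-2\alpha)=2U\alpha,\qquad
(i\partial_t-2\varepsilon_i-U)(\beta-\alpha^2)=U\alpha^2 .
$$

With $D_t(\Omega)=\int_0^te^{i\Omega s}ds$, integration yields

$$
|y|=2U\Big|\sum_kZ_kD_t(\Omega_k)\Big|+O(1),\qquad
|\beta|=U\Big|\sum_{k,l}Z_kZ_lD_t(\Omega_{kl})\Big|+O(1),\tag{12}
$$

where

$$
\Omega_k=\varepsilon_i+U-E_k,\qquad \Omega_{kl}=2\varepsilon_i+U-E_k-E_l .
$$

An anomalous site is one at which a detuning nearly vanishes. Either one normal mode is resonant with the $1\to2$ transition, or two modes are resonant with the $0\to2$ transition. Both cases require a mode at least about $U/2$ above $\varepsilon_i$. This favours low-lying cavities, in keeping with the observation in Ref. [5] that anomalous sites lie at minima of the energy landscape.

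### 4.2 The tail of the distribution

*Upper bound.* We average over one site energy, in the manner of Wegner [12]. Fix all energies except $\varepsilon_i$. Only the cyclic subspace of $H$ generated by site $i$ contributes to (12), and this subspace does not depend on $\varepsilon_i$. Within it the eigenvalues are simple, $0<u_k(i)^2<1$, and $dE_k/d\varepsilon_i=u_k(i)^2$. Every detuning is thus strictly increasing in $\varepsilon_i$.

Row $i$ of the eigenvalue equation gives

$$
(E_k-\varepsilon_i)^2u_k(i)^2\le zJ^2\,[1-u_k(i)^2].
$$

If a detuning has modulus at most $U/2$, one of its modes has $E_k-\varepsilon_i\ge U/4$. Its slope is then at least $U^2/(U^2+16zJ^2)$. The probability that any detuning has modulus below $\omega$ is therefore at most $C\omega$. Since $|D_t(\Omega)|\le\min(t,2/|\Omega|)$, Eqs. (11) and (12) give the upper bound in (8), and also $g_2\le Ct^2$.

*Lower bound.* We must exhibit a resonance whose amplitude $Z_k$ survives the nonlinear stage. Choose a site $j\ne i$ that is not adjacent to $i$. Set $\varepsilon_j=0$, let $\varepsilon_i\in[-3U/2,-U/2]$, and give every other site the energy $\Lambda$.

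As $\Lambda\to\infty$, one eigenvalue $E_k$ tends to zero and its eigenvector concentrates on $j$. Another tends to $\varepsilon_i$, and the rest diverge. Hence $\Omega_k$ vanishes at some $\varepsilon_i=-U+o(1)$, while all other $\Omega_l$ stay away from zero.

We have $u_k(i)\neq0$. Otherwise $u_k$ would be the ground state of the array with site $i$ removed. It would then be positive on the component containing $j$ and zero elsewhere. That component contains a neighbour of $i$, which contradicts row $i$ of the eigenvalue equation.

We also have $\langle u_k,\alpha^\infty\rangle\ne0$ for large $\Lambda$. The drive on site $j$ is $e^{-i\Lambda t}$ times a function whose derivative is bounded, uniformly in $\Lambda$, on bounded time intervals. It therefore tends to zero in the weak-* sense. By the continuity shown in Lemma 4, site $j$ evolves in this limit as an isolated damped Kerr oscillator [13]:

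$$
\dot x_m=-[iUm+\kappa(2m+1)]x_m+2\kappa(m+1)x_{m+1}.
$$

Solving for the generating function $\sum_mx_m\zeta^m$ gives

$$
|\xi_j(t)|\to\sqrt n\,\eta\sqrt{1-\eta^2}\left|\frac{2\kappa+iUe^{-(2\kappa+iU)t}}{2\kappa+iU}\right|^{n-1},
$$

which has a nonzero limit at late times. Moreover, $|\langle u_k,\alpha^\infty\rangle|=|\langle u_k,\xi(t)\rangle|+O(e^{-\kappa t})$ uniformly in $\Lambda$. Taking first $t$ and then $\Lambda$ large proves the claim.

Fix such a $\Lambda$. By continuity there is a box of energies in which $|Z_k|\ge c$ and the other $\Omega_l$ remain bounded away from zero. We can choose it so that, along every line in the $\varepsilon_i$ direction, $\Omega_k$ sweeps a fixed interval around zero with slope at most one. In this box, $g_2\ge c|D_t(\Omega_k)|^2-C$.

For $\omega\ge2\pi/t$, we have $|D_t(\Omega)|\ge1/\omega$ on at least half of $[0,\omega]$. Choose $\omega=c\lambda^{-1/2}$. Since $p$ is bounded below on the box, this proves the lower bound in (8). Integrating the tail gives $ct\le\langle g_2\rangle_{\rm dis}\le Ct$.

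### 4.3 The growth rate

Insert (12) into (11) and integrate first over $\varepsilon_i$. The slope estimate gives $\int p\,|D_t(\Omega)|^2d\varepsilon_i\le Ct$ for each detuning, uniformly in the other energies. So the error terms contribute $O(\sqrt t)$, and dominated convergence applies to the remaining average.

Only neighbourhoods of the finitely many zeros of the detunings contribute at order $t$. Near such a zero $x$, put $\varepsilon_i=x+v/t$. A resonant $D_t/t$ converges to $\int_0^1e^{i\Omega'v\tau}d\tau$, where $\Omega'=d\Omega/d\varepsilon_i$, and is bounded by $C/(1+|v|)$. By Plancherel's theorem, two such limits with slopes $\Omega_1'$ and $\Omega_2'$ have overlap $2\pi/\max(\Omega_1',\Omega_2')$. Hence

$$
\Gamma=2\pi U^2\left\langle\sum_xp(x)\left[4q\sum_k\frac{|Z_k|^2}{\Omega_k'}+\sum_{k,l,\bar k,\bar l}\frac{Z_kZ_lZ_{\bar k}^*Z_{\bar l}^*}{\max(\Omega_{kl}',\Omega_{\bar k\bar l}')}\right]_{\varepsilon_i=x}\right\rangle .\tag{13}
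$$

The inner sums run over the detunings that vanish at $x$, and the average is over the other energies. The lower bound of Section 4.2 shows that $\Gamma>0$. This completes the proof of Result 3.

Two consequences follow. First, almost every sample has no vanishing detuning, so its $g_2$ stays bounded at late times. The growing average is carried by a fraction of order $1/t$ of the samples, in which $g_2$ is of order $t^2$.

Second, the unbounded growth of $\langle G\rangle_{\rm dis}$ is an artefact of the mean-field approximation. In the full many-body master equation, the total photon number $\mathcal N$ satisfies

$$
\frac{d}{dt}\langle\mathcal N(\mathcal N-1)\rangle=-4\kappa\langle\mathcal N(\mathcal N-1)\rangle .
$$

Since $\hat n_i(\hat n_i-1)\le\mathcal N(\mathcal N-1)$, the exact dynamics obeys $G\le(Nn)^2$ for every realisation and all times. The mean-field law $\langle G\rangle_{\rm dis}\simeq\Gamma t$ must eventually violate this bound.

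## 5. Conclusions

At weak loss, the onset of instability of a Fock state follows the boundary of the Mott lobe. Any non-constant set of energies with spread below $U$ lowers this onset. In large arrays it is given by Eq. (1), which vanishes for Gaussian disorder. At late times, resonances with the normal modes give $g_2$ a tail of exponent $1/2$ and a linearly growing mean.

Two questions remain open. Our instability results concern the peak local coherence, and we have not determined the site average over a late time window at fixed $\kappa$ and $\eta$. The constants in Result 3 depend on the size of the array, so the late-time statistics of an infinite array require a separate analysis.

## References

1. M. J. Hartmann, F. G. S. L. Brandão and M. B. Plenio, Laser Photon. Rev. **2**, 527 (2008).
2. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
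3. E. Altman and A. Auerbach, Phys. Rev. Lett. **89**, 250404 (2002).
4. A. Tomadin, V. Giovannetti, R. Fazio, D. Gerace, I. Carusotto, H. E. Türeci and A. Imamoglu, Phys. Rev. A **81**, 061801(R) (2010).
5. C. Creatore, R. Fazio, J. Keeling and H. E. Türeci, Proc. R. Soc. A **470**, 20140328 (2014); arXiv:1405.3889.
6. G. Kulaitis, F. Krüger, F. Nissen and J. Keeling, Phys. Rev. A **87**, 013840 (2013).
7. O. Scarlatella, A. A. Clerk and M. Schirò, arXiv:2303.09673.
8. J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).
9. P. Buonsante, V. Penna, A. Vezzani and P. B. Blakie, Phys. Rev. A **76**, 011602(R) (2007); arXiv:cond-mat/0610476.
10. P. Buonsante, F. Massel, V. Penna and A. Vezzani, Phys. Rev. A **79**, 013623 (2009); arXiv:0807.4142.
11. R. S. MacKay, "Stability of equilibria of Hamiltonian systems", in *Nonlinear Phenomena and Chaos*, edited by S. Sarkar (Hilger, Bristol, 1986).
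12. F. Wegner, Z. Phys. B **44**, 9 (1981).
13. G. J. Milburn and C. A. Holmes, Phys. Rev. Lett. **56**, 2237 (1986).
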